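\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\by}{{\mathbf y}}
\newcommand{\SD}{{\mathcal D}}
\newcommand{\SE}{{\mathcal E}}
\newcommand{\SN}{{\mathcal N}}
\newcommand{\SR}{{\mathcal R}}
\newcommand{\hE}{\widehat E}
\newcommand{\hF}{\widehat F}
\newcommand{\hf}{\hat f}
\newcommand{\hd}{\hat d}
\newcommand{\Eb}{E^{\rm b}}
\newcommand{\Et}{E^{\rm t}}

\begin{document}

\title[Classification of non-doubling carpets]{Adjacent fibers and the bi-Lipschitz classification of non-doubling Bedford-McMullen carpets}
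\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit complete bi-Lipschitz invariant for totally disconnected Bedford-McMullen carpets which have a vacant row and whose uniform Bernoulli measure is not doubling. We need two hypotheses, which hold for asymptotically all such carpets as the number of columns grows. The main new invariant is the multiset of pairs of fibers in adjacent rows. Thus, although such a carpet is a Cantor set, its Lipschitz class typically determines the order of the rows inside each group of consecutive non-vacant rows. Examples show that this fails without an arithmetic hypothesis on the fibers.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A bijection between metric spaces $X$ and $Y$ is \emph{bi-Lipschitz} if it and its inverse are Lipschitz maps. When one exists, we call the spaces \emph{Lipschitz equivalent} and write $X\sim Y$.

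The classification of fractals under this relation goes back to Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}, who treated self-similar Cantor sets. For the simplest self-affine sets, the Bedford-McMullen carpets, Banaji and Kolossv\'ary \cite[Question 2.8]{BK} asked for an explicit necessary and sufficient condition. In this paper we find such a condition for almost all totally disconnected carpets of non-doubling type with a vacant row (see Theorem \ref{thm:main} and Corollary \ref{cor:generic}).

Fix integers $n>m\geq 2$ and a set $\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$. The \emph{Bedford-McMullen carpet} \cite{Bed,M} with digit set $\SD$ is
$$
E=K(n,m,\SD)=\Big\{\Big(\sum_{k\geq1}\frac{x_k}{n^k},\sum_{k\geq1}\frac{y_k}{m^k}\Big);~(x_k,y_k)\in\SD\text{ for all }k\Big\}.
$$
Put $\SD_j=\{i;~(i,j)\in\SD\}$, $a_j=\#\SD_j$ and $\SE=\{j;~a_j>0\}$. The numbers $a_j$ are the \emph{fibers}, and $(a_j)_{j=0}^{m-1}$ is the \emph{fiber sequence}. Row $j$ is \emph{vacant} if $a_j=0$ and \emph{full} if $a_j=n$. We call $j$ a \emph{junction} if $j,j+1\in\SE$. A second carpet is always written $F=K(n,m,\SD')$, and its data carry primes. To \emph{reflect} a carpet is to turn it upside down, which reverses its fiber sequence.

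By Li, Wei and Wen \cite{LWW}, the uniform Bernoulli measure on $E$ fails to be doubling exactly when $a_0$ and $a_{m-1}$ are positive and distinct and there is a junction. Then $E$ is said to be of \emph{non-doubling type}, a property preserved by Lipschitz equivalence \cite{HRWX,RYZ}. A carpet with a vacant row is totally disconnected if and only if it has no full row \cite{RYZ}. We denote by $\SN(n,m)$ the class of carpets of non-doubling type with a vacant row and no full row.

Let $V_E$ be the set of points of $E$ having two expansions with different sequences $(y_k)$. The \emph{vertical separation condition} (VSC) means that $V_E=\emptyset$. Li, Li and Miao \cite{LLM} showed that totally disconnected carpets with the VSC and identical fiber sequences are equivalent. Yang and Zhang \cite{YZ} classified the totally disconnected carpets with vacant rows whose non-zero fibers are all equal; these are of doubling type. In the other direction, the multifractal spectrum of the uniform Bernoulli measure is an invariant \cite{BK,HRWX,RYZ}. Our starting point is the following stronger result, which Rao, Xu and Zhang derived from their point-wise doubling indices.

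\begin{thm}[{\cite[Theorem 1.4]{RXZ}}]\label{thm:RXZ}
If $E$ and $F$ are of non-doubling type and $E\sim F$, then they have the same multiset of fibers. After reflecting $F$ if necessary, $a_0=a_0'$ and $a_{m-1}=a'_{m-1}$.
\end{thm}

They also proved that bi-Lipschitz maps carry $V_E$ onto $V_F$. These results leave open whether the order of the inner rows matters, and they give no sufficient condition for carpets of non-doubling type with $V_E\neq\emptyset$.

Now we state our results. The \emph{adjacent pair} of a junction $j$ is the ordered pair $(a_j,a_{j+1})$. A \emph{block} is a maximal string of consecutive non-zero terms of the fiber sequence.

Let $G$ be the multiplicative group generated by the non-zero fibers. It is free abelian, so the finite sums $\sum_{g\in G}c_gg^q$ with $c_g\in\Q$, viewed as functions of a real variable $q$, form a Laurent polynomial ring $\SR$. Set
$$
P=P(q)=\sum_{j\in\SE}a_j^q\in\SR .
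$$
A non-zero fiber $a$ is a \emph{vertex} (of the Newton polytope of $P$) if some homomorphism $\lambda:G\to\R$ satisfies $\lambda(a)<\lambda(a_j)$ for all non-zero $a_j\neq a$.

\begin{defi}
A carpet of non-doubling type is \emph{admissible} if
\begin{itemize}
\item[(A1)] $P$ is irreducible in $\SR$;
\item[(A2)] $a_0$ and $a_{m-1}$ are vertices;
\item[(A3)] at least one of $a_0$, $a_{m-1}$ occurs only once in the fiber sequence.
\end{itemize}
\end{defi}

For instance, $E$ is admissible if the numbers $a_j$, $j\in\SE$, are multiplicatively independent. This is the analogue of the full rank condition used by Rao, Ruan and Wang \cite{RRW} for self-similar sets. The next theorem makes no topological assumption.

\begin{thm}\label{thm:adjacent}
Let $E\sim F$ be carpets of non-doubling type with $a_0=a_0'$, and let $E$ be admissible. Then $E$ and $F$ have the same multiset of adjacent pairs. In particular, if the non-zero fibers are distinct, they have the same blocks.
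\end{thm}

\begin{example}
Let $n=5$, $m=4$ and $\SD=\{(1,0),(2,0),(1,1),(3,3)\}$. Let $\SD'$ be obtained by moving the digit $(1,1)$ to $(1,2)$. Both carpets are totally disconnected and satisfy the VSC. Their fiber sequences $(2,1,0,1)$ and $(2,0,1,1)$ satisfy the conclusion of Theorem \ref{thm:RXZ}. Since $P=2^q+2$, they are admissible. Their adjacent pairs are $(2,1)$ and $(1,1)$, so they are not equivalent.
\end{example}

To obtain a complete invariant we must record how adjacent rows touch. For $\by=(y_k)\in\SE^\infty$ let
$$E_\by=\Big\{\sum_{k\geq1}x_kn^{-k};~x_k\in\SD_{y_k}\Big\}.$$
A \emph{seam} of \emph{level} $h\geq1$ is a pair $(w,j)$, where $w\in\SE^{h-1}$ and $j$ is a junction. Its \emph{upper side} and \emph{lower side} are
$$
\by^+=w(j+1)0^\infty,\qquad \by^-=wj(m-1)^\infty ,
$$
the two base $m$ expansions of one number. Its \emph{contact set} is $\Gamma(w,j)=E_{\by^+}\cap E_{\by^-}$. Placed at the corresponding heights, the contact sets partition $V_E$. A junction $j$ is \emph{closed} if some $\Gamma(w,j)$ is non-empty, and \emph{open} otherwise. Finally, put
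$$
\Eb=E_{0^\infty},\quad \Et=E_{(m-1)^\infty},\quad \Gamma_E=\Eb\cap\Et,\quad I=\SD_0\cap\SD_{m-1}.
$$

\begin{defi}
A carpet of non-doubling type is \emph{tame} if it satisfies the VSC, or if the following three conditions hold:
\begin{itemize}
\item[(C1)] $2\leq\#I<\min\{a_0,a_{m-1}\}$;
\item[(C2)] $\SD_j\cap\SD_{j+1}\neq\emptyset$ for every closed junction $j$;
\item[(C3)] if $\Gamma_E$ has no isolated point, then no contact set has one.
\end{itemize}
The \emph{signature} of a tame carpet consists of
\begin{itemize}
\item[(1)] the multiset of fibers and the ordered pair $(a_0,a_{m-1})$;
\item[(2)] the multiset of adjacent pairs of open junctions, and that of closed junctions;
\item[(3)] if there is a closed junction, the number $\#I$ and whether $\Gamma_E$ has an isolated point.
\end{itemize}
\end{defi}

\begin{remark}
By Lemma \ref{lem:contact}, the last item can be decided by inspecting the points $i/n$. The same lemma shows that $E$ is tame whenever $\SD$ does not contain two opposite corners of the grid and $\#I\notin\{1,\min\{a_0,a_{m-1}\}\}$.
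\end{remark}

\begin{thm}\label{thm:sufficient}
Tame carpets in $\SN(n,m)$ with the same signature are Lipschitz equivalent.
\end{thm}

Our main result determines the Lipschitz class of an admissible tame carpet.

\begin{thm}\label{thm:main}
Let $E\in\SN(n,m)$ be admissible and tame, and let $F=K(n,m,\SD')$ be of non-doubling type. Then $E\sim F$ if and only if $F$ is tame and, after reflecting $F$ if necessary, $E$ and $F$ have the same signature.
\end{thm}

\begin{cor}\label{cor:generic}
Fix $m\geq4$. There are families ${\mathcal G}_n\subset\SN(n,m)$ of admissible tame carpets, whose proportion in $\SN(n,m)$ tends to $1$ as $n\to\infty$, with the following property. Two carpets $E,F\in{\mathcal G}_n$ with $a_0>a_{m-1}$ and $a_0'>a_{m-1}'$ are equivalent if and only if
\begin{itemize}
\item[(i)] they have the same blocks, the same first block and the same last block;
\item[(ii)] $\#I=\#I'$;
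\item[(iii)] both or neither of $\SD$, $\SD'$ contain two opposite corners of the grid.
\end{itemize}
The proportion also tends to $1$ when the set of vacant rows is prescribed.
\end{cor}

\begin{remark}
We do not classify the carpets which are not admissible or not tame. Neither (A1) nor (A3) can be dropped from Theorems \ref{thm:adjacent} and \ref{thm:main}, see Example \ref{ex:tensor}. We do not know whether (A2) can be dropped.
\end{remark}

\begin{remark}
For the necessary conditions, we cut the carpets open along all seams, lift the bi-Lipschitz map, and find a region where the lift rescales a whole one-parameter family of measures exactly. The extremal argument used here is due to \cite{CP,FM} in the case of one measure, and was applied to carpets of doubling type in \cite{RYZ}, where covering numbers are also used to compare measures. Polytopes of weights play a similar role for Markov chains in the work of Marcus and Tuncel \cite{MT}.
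\end{remark}

The paper is arranged in this way. Section \ref{sec:cut} introduces cut-open carpets, and Section \ref{sec:lift} lifts bi-Lipschitz maps to them. Theorem \ref{thm:adjacent} is proved in Section \ref{sec:adjacent}. Section \ref{sec:lemmas} contains the lemmas for Theorem \ref{thm:sufficient}, which is proved in Section \ref{sec:sufficient}. Section \ref{sec:remarks} discusses admissibility. Theorem \ref{thm:main} and Corollary \ref{cor:generic} are proved in Section \ref{sec:main}.

\section{\textbf{Cut-open carpets and contact sets}}\label{sec:cut}

From now on all carpets are of non-doubling type, and $\R^2$ carries the maximum norm. The constants in $\lesssim$, $\asymp$ and $O(1)$ depend only on the carpets and the map under discussion. Let $\sigma=\log m/\log n$ and $\kappa(p)=\lfloor\sigma p\rfloor$, so that $m^{-p}\leq n^{-\kappa(p)}<nm^{-p}$.

We write $\by|_p$ for the prefix of length $p$, $\by_{(t,t']}$ for $y_{t+1}\cdots y_{t'}$, and $|\by\wedge\tilde\by|$ for the length of the longest common prefix. For $w\in\SE^k$ put
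$$
a(w)=\prod_{i=1}^k a_{w_i},\qquad X(w)=\Big\{\sum_{i=1}^kx_in^{k-i};~x_i\in\SD_{w_i}\Big\}\subset\Z .
$$
Then $E_{w\by}=n^{-k}(X(w)+E_\by)$. For words over $\SE'$ the same symbols refer to $F$. A \emph{cluster} is a maximal set of consecutive integers in $X(w)$. If the last row of $w$ is not full, a cluster has at most $2n$ elements, and each further letter multiplies this bound by at most $n$. We record this together with two other elementary facts.

\begin{itemize}
\item[(F1)] If one of the last $r$ rows of $w$ is not full, every cluster of $X(w)$ has at most $2n^r$ elements.
\item[(F2)] If $|\sum(y_k-\tilde y_k)m^{-k}|<m^{-p}$, then $\by|_p$ and $\tilde\by|_p$ are equal, or are the prefixes of the two sides of a seam of level at most $p$.
\item[(F3)] If $\by|_p=\tilde\by|_p$ and $x\in E_\by$, then some $\tilde x\in E_{\tilde\by}$ has the same first $p$ digits as $x$.
\end{itemize}

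The \emph{cut-open carpet} is the compact space $\hE=\{(x,\by);~\by\in\SE^\infty,\ x\in E_\by\}$ with the metric
$$
\hd\big((x,\by),(\tilde x,\tilde\by)\big)=\max\big\{|x-\tilde x|,\ m^{-|\by\wedge\tilde\by|}\big\}.
$$
The projection $\pi(x,\by)=(x,\sum y_km^{-k})$ is a $1$-Lipschitz map onto $E$. We call $\by$ the \emph{row sequence} of $(x,\by)$. Two points $\xi^\pm\in\hE$ \emph{face each other} across a seam if their row sequences are its sides $\by^\pm$.

\begin{lemma}\label{lem:glue}
Let $\Phi:\hE\to\hF$ be bi-Lipschitz. Suppose that
$$|\pi\Phi\xi^+-\pi\Phi\xi^-|\lesssim|\pi\xi^+-\pi\xi^-|$$
whenever $\xi^\pm$ face each other, and that the same holds for $\Phi^{-1}$. Then $E\sim F$.
\end{lemma}

\begin{proof}
Let $\xi,\tilde\xi\in\hE$ satisfy $|\pi\xi-\pi\tilde\xi|<m^{-p}$. By (F2) and (F3), either $\hd(\xi,\tilde\xi)\leq m^{-p}$, or $\xi$ and $\tilde\xi$ are within $\hd$-distance $m^{-p}$ of two points which face each other. The projections of these two points are at most $3m^{-p}$ apart. In both cases $|\pi\Phi\xi-\pi\Phi\tilde\xi|\lesssim m^{-p}$. Hence $\Phi$ induces a Lipschitz map $E\to F$. In the same way $\Phi^{-1}$ induces its inverse.
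\end{proof}

Let $C_I=\{\sum x_kn^{-k};~x_k\in I\}$ and $\tau_i(x)=(x+i)/n$. For a word $u=u_1\cdots u_k$ over $I$, possibly empty, let $\tau_u=\tau_{u_1}\circ\cdots\circ\tau_{u_k}$.

\begin{lemma}\label{lem:contact}
\emph{(i)} For finite sets $S^\pm\subset\Z$, the set $(S^++\Eb)\cap(S^-+\Et)$ is the union of $(S^+\cap S^-)+\Gamma_E$ and a finite set of integers. The finite set can be omitted if $\SD$ does not contain two opposite corners, and then $\Gamma_E=C_I$.

\emph{(ii)} The set $Z=(\Gamma_E\cap n^{-1}\Z)\setminus C_I$ lies in $(0,1)$ and consists of isolated points of $\Gamma_E$. Moreover
$$
\Gamma_E=C_I\cup\bigcup_u\tau_u(Z),\qquad \Gamma_E\cap\tau_u((0,1))=\tau_u(\Gamma_E\cap(0,1)).
$$
In particular, if $\#I\geq2$, then either $\Gamma_E$ is the perfect set $C_I$ or it has infinitely many isolated points.
\end{lemma}

\begin{proof}
(i) For integers $i\neq i'$, the sets $i+\Eb$ and $i'+\Et$ can meet only at an integer. This requires $1\in\Eb$ and $0\in\Et$, or $0\in\Eb$ and $1\in\Et$, that is, two opposite corners in $\SD$. Without them, the choice $S^+=\SD_0$, $S^-=\SD_{m-1}$ gives $n\Gamma_E=I+\Gamma_E$, so $\Gamma_E=C_I$.

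(ii) In general the same choice gives $\Gamma_E=Z\cup\bigcup_{i\in I}\tau_i(\Gamma_E)$, and both formulas follow by iteration. If $0$ or $1$ belongs to $\Gamma_E$, then it belongs to $C_I$. Hence $Z\subset(0,1)$, and $Z$ is disjoint from the closed sets $\tau_i(\Gamma_E)$. So its points are isolated.
\end{proof}

Note that $n^h\Gamma(w,j)$ is of the form in (i), with $S^+\cap S^-=nX(w)+(\SD_j\cap\SD_{j+1})$.

\section{\textbf{Lifting bi-Lipschitz maps}}\label{sec:lift}

In this section and the next, $f:E\to F$ is bi-Lipschitz with constant $c_0$. By Theorem \ref{thm:RXZ}, the carpets have the same $P$ and the same number $s=\#\SE$, and we may assume
$$
a:=a_0=a_0',\qquad b:=a_{m-1}=a'_{m-1},\qquad a\neq b .
$$

Given $\varepsilon>0$, call a point of a carpet \emph{$p$-deep} if its height is at distance at least $\varepsilon m^{-p}$ from $m^{-p}\Z$. The first $p$ rows of a $p$-deep point $z$ are uniquely determined, and we denote this word by $z|_p$.

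\begin{lemma}\label{lem:deep}
There is $\varepsilon>0$ with the following property. For every $\xi=(x,\by)\in\hE$ and $p\geq1$ there is $z=z_p(\xi)\in E$ such that $z$ and $f(z)$ are $p$-deep, $z|_p=\by|_p$, and $|z-\pi\xi|\leq2m^{-p}$.
\end{lemma}

\begin{proof}
By (F3) there is $z_1\in E$ within $m^{-p}$ of $\pi\xi$ whose rows begin with $\by|_p\,0\,(m-1)$. Its height is at distance at least $m^{-p-2}$ from $m^{-p}\Z$. Fix an integer $c\geq 1$ with $c_0m^{-c}\leq m^{-2}/2$. In the same way we find $z'\in F$ within $m^{-p-c}$ of $f(z_1)$ whose height is at distance at least $m^{-p-c-2}$ from $m^{-p-c}\Z$. Then $z=f^{-1}(z')$ is within $m^{-p-2}/2$ of $z_1$, and we can take $\varepsilon=m^{-c-2}$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $z$ and $f(z)$ be $p$-deep, $u=z|_p$ and $u'=f(z)|_p$. Then $a(u_{(t,t']})\asymp a(u'_{(t,t']})$ for $\kappa(p)\leq t\leq t'\leq p$.
\end{lemma}

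\begin{proof}
Write $\kappa=\kappa(p)$, let $\kappa\leq t\leq p$, and fix $0<\delta<\varepsilon$. We claim that the least number of squares of side $n^{-t}$ needed to cover $E\cap B(z,\delta m^{-p})$ is comparable to
$$
a(u_{(\kappa,t]})\,s^{t/\sigma-p},
$$
with constants depending on $\delta$. Let $l=\max\{p,\lceil t/\sigma\rceil\}=t/\sigma+O(1)$. The first $t$ horizontal digits and the first $l$ rows of a point determine a grid rectangle with sides $\asymp n^{-t}$, so it suffices to count these rectangles. For points of the ball, the first $p$ rows are $u$, and there are at most three choices for the first $\kappa$ horizontal digits. This gives the upper bound. For some $c=c(\delta)$, the ball contains all points which share with $z$ the first $\kappa+c$ horizontal digits and the first $p+c$ rows. This gives the lower bound.

The same estimate holds at $f(z)$. Since
$$f(E\cap B(z,r/c_0))\subset F\cap B(f(z),r)\subset f(E\cap B(z,c_0r)),$$
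the choice $r=\varepsilon m^{-p}/(2c_0)$ gives $a(u_{(\kappa,t]})\asymp a(u'_{(\kappa,t]})$. Divide the estimates for $t'$ and $t$.
\end{proof}

\begin{thm}\label{thm:lift}
There is a bi-Lipschitz map $\hf:\hE\to\hF$ with $\pi\circ\hf=f\circ\pi$. If $\hf(x,\by)=(x',\by')$, then
\begin{equation}\label{eq:color}
a(\by_{(t,t']})\asymp a(\by'_{(t,t']})\qquad\text{whenever }\kappa(t')\leq t\leq t'.
\end{equation}
\end{thm}

\begin{proof}
We claim that there is $L$ such that, if $\hd(\xi,\tilde\xi)\leq m^{-p}$ and $\tilde p\in\{p,p+1\}$, then the words $f(z_p(\xi))|_p$ and $f(z_{\tilde p}(\tilde\xi))|_{\tilde p}$ agree in their first $p-L$ letters.

The two image points are at most $5c_0m^{-p}<m^{-(p-c)}$ apart, for a constant $c$. By (F2), the prefixes of length $p-c$ of the two words are equal, or have the form $w(j+1)0^r$ and $wj(m-1)^r$. In the second case let $r_0=\min\{r,\,p-c-\kappa(p+1)\}$, and apply Lemma \ref{lem:cover} to both points on the interval $(p-c-r_0,p-c]$. The words in $E$ coincide there, so $a^{r_0}\asymp b^{r_0}$. As $a\neq b$, the number $r_0$ is bounded. Hence $r$ is bounded when $p$ is large. For the remaining $p$ the claim is trivial after enlarging $L$.

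By the claim, the words $f(z_p(\xi))|_p$ converge to a sequence $\by'$, which agrees with $f(z_p(\xi))|_p$ in the first $p-L$ letters. Let $x'$ be the abscissa of $f(\pi\xi)$ and put $\hf(\xi)=(x',\by')$. This point lies in $\hF$ by compactness, and $\pi\hf=f\pi$. The claim shows that $\hf$ is Lipschitz, and Lemma \ref{lem:cover} with $p=t'$ gives \eqref{eq:color}.

The map $f^{-1}$ has a Lipschitz lift as well. Both compositions of the two lifts fix every point whose height is not an $m$-adic rational, because such a point is determined by its projection. These points are dense, so the lifts are inverse to each other.
\end{proof}

\begin{lemma}\label{lem:seam}
There is $L$ such that the following holds for every $r$ and all $h\geq h_0(r)$. Let $\xi^\pm$ face each other across a seam of level $h$, with $|\pi\xi^+-\pi\xi^-|\leq n^{-(h-1)}$. Then there is a seam of $F$ of level $h'$, where $|h'-h|\leq L$, whose upper and lower sides agree in the first $h+r$ letters with the row sequences of $\hf\xi^+$ and $\hf\xi^-$ respectively. If $\pi\xi^+=\pi\xi^-$, they agree in all letters.
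\end{lemma}

\begin{proof}
We may assume that $r$ is large. We have $\hd(\hf\xi^+,\hf\xi^-)\asymp m^{-h}$, whereas the projections of these points are $O(n^{-h})=o(m^{-h})$ apart. So their row sequences first differ at a position $h'$ with $|h'-h|\leq L$. By (F2) they follow the two sides of a seam up to position $h+r$, and forever if $\pi\xi^+=\pi\xi^-$. If $\hf\xi^+$ followed the lower side, \eqref{eq:color} on $(h+L,h+r]$ would give $a^{r-L}\asymp b^{r-L}$, which is false for large $r$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:adjacent}}}\label{sec:adjacent}

\subsection{A family of measures}
Let $w\in\SE^p$ and let $S$ be a cluster of $X(w|_{\kappa(p)})$. We call
$$
W=\{(x,\by)\in\hE;~\by|_p=w,\ x\in n^{-\kappa(p)}(S+[0,1])\}
$$
a \emph{piece} of \emph{rank} $p$, with \emph{word} $w$ and \emph{width} $\omega(W)=\#S/a(w|_{\kappa(p)})$. Its diameter is $\lesssim\#S\cdot m^{-p}$. The pieces of rank $p$ partition $\hE$ and are at least $m^{-p}$ apart. Each is a union of pieces of rank $p+1$, its \emph{children}.

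For $q\in\R$, give the digit $(i,j)\in\SD$ the probability $a_j^{q-1}/P(q)$. Let $\nu$ be the resulting Bernoulli measure on $\hE$; we regard its values as functions of $q$. Then
\begin{equation}\label{eq:nu}
\nu(W)=\omega(W)\,a(w)^q\,P^{-p}.
\end{equation}
We use the same notation in $\hF$, and put $R_W=\nu(\hf W)/\nu(W)$.

\begin{lemma}\label{lem:conserve}
There is $L$ such that for every $T\geq1$ there are pieces $W$ of arbitrarily large rank $p$ with the following properties.

\emph{(i)} The image of a piece $U\subset W$ of rank $k\leq p+2T$ lies in one piece of rank $k-L$ and is a union of pieces of rank $k+L$. The same holds for the preimage of a piece $V\subset\hf W$ of rank $k\leq p+2T$.

\emph{(ii)} $R_U=R_W$, as functions of $q$, for all pieces $U\subset W$ of rank at most $p+T$.
\end{lemma}

\begin{proof}
Let $j_*\in\{0,m-1\}$ be the row with the smaller fiber, so that $a_{j_*}<n$. Let $T_0$ be an integer to be chosen, let $p_0$ be large in terms of $T_0$, and let $W_0$ be a piece with word $j_*^{p_0}$. We consider only pieces which meet $W_0$ or $\hf W_0$ and whose rank $k$ is within $T_0$ of $p_0$. No constant below depends on $T_0$ or $p_0$.

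By \eqref{eq:color}, in the word of such a piece the product of the fibers over $(\kappa(k)-r,\kappa(k)]$ is comparable to $a_{j_*}^r$. For a large fixed $r$ these rows cannot all be full. By (F1) the clusters have bounded size, so the pieces have diameter $\lesssim m^{-k}$. Since distinct pieces of rank $k$ are $m^{-k}$-separated and $\hf$ is bi-Lipschitz, there is $L$ such that the conclusion of (i) holds for the pieces in $W_0$ and in $\hf W_0$.

Let $U\subset W_0$ have rank $k$, let $U_1$ be a child of $U$, and let $V\supset\hf U$ be a piece of rank $k-L$. Both $\hf U$ and $\hf U_1$ are unions of boundedly many pieces $V_1\subset V$ of rank $k+L+1$. By \eqref{eq:nu}, the functions $\nu(V_1)/\nu(V)$ and $\nu(U_1)/\nu(U)$ belong to a fixed finite set. Hence $R_{U_1}/R_U$ belongs to a fixed finite set ${\mathcal F}$ of positive real-analytic functions. Choose $q_0$ at which no member of ${\mathcal F}\setminus\{1\}$ takes the value $1$. The number $R_U(q_0)$ is an average, with positive weights, of the numbers $R_{U_1}(q_0)$. So there is $\eta>0$ such that, for every $U$,
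\begin{equation}\label{eq:alternative}
\begin{array}{l}
\text{either $R_{U_1}=R_U$ for all children $U_1$,}\\
\text{or $R_{U_1}(q_0)\geq(1+\eta)R_U(q_0)$ for some child $U_1$.}
\end{array}
\end{equation}

If $(x,\by)\in U$ has image $(x',\by')$, then $\nu(\hf U)\asymp\nu(V)$ at $q_0$ gives
$$
R_U(q_0)\asymp\Big(\frac{a(\by'|_k)}{a(\by|_k)}\Big)^{q_0}\frac{a(\by|_{\kappa(k)})}{a(\by'|_{\kappa(k)})}.
$$
Apply this to $U$ and to $W_0$ with the same point, and use \eqref{eq:color} on the intervals $(p_0,k]$ and $(\kappa(p_0),\kappa(k)]$. We obtain $R_U(q_0)\leq CR_{W_0}(q_0)$ for a constant $C$.

Choose $J$ with $(1+\eta)^J>C$, and take $T_0=(J+2)T+2L+1$. Suppose that a piece $W\subset W_0$ fails (ii). Take a piece of least rank in $W$ with a different function $R$, and apply \eqref{eq:alternative} to its parent. We find a piece in $W$, at most $T$ ranks deeper, at which $R(q_0)$ is larger by a factor at least $1+\eta$. Starting from $W_0$, this cannot happen $J$ times in succession. So we reach a piece satisfying (ii).
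\end{proof}

\subsection{Counting seams}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:adjacent}}]
Reflecting both carpets if necessary, we assume that $a=a_0$ occurs only once. Enlarge $L$ so that it serves in Lemma \ref{lem:conserve}, and in Lemma \ref{lem:seam} for both $f$ and $f^{-1}$. Let $T$ be a large multiple of $4$. Take $W$ from Lemma \ref{lem:conserve}, with rank $p$ large in terms of $T$; in particular $\kappa(p+2T)\leq p$. Write $R=R_W$.

\medskip
\textit{Step 1. The form of $R$.}
By \eqref{eq:nu}, the measure of a piece is a unit of the ring $\SR[1/P]$. Hence $R\in\SR[1/P]$. Take a piece $V\subset\hf W$ of rank $p+L$. Its preimage is a union of pieces of rank $p+2L$ in $W$, so $R^{-1}=\nu(\hf^{-1}V)/\nu(V)$ lies in $\SR[1/P]$ too. Since $\SR$ has unique factorization, (A1) gives
$$
R=\rho\,\theta^qP^e,\qquad \rho\in\Q,\quad \theta\in G,\quad e\in\Z .
$$

\medskip
\textit{Step 2. The image of a seam.}
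Let $(w,j)$ be a seam of level $h\in[p+T/4,\,p+3T/4]$. An \emph{upper piece} of this seam is a piece $U^+\subset W$ with word $\by^+|_{p+T}$. Let $U^-\subset W$ be the piece with the same cluster and word $\by^-|_{p+T}$. Choose $\xi^\pm\in U^\pm$ which face each other and have the same first $h-1$ horizontal digits. Lemma \ref{lem:seam} gives a seam $(w',j')$ of $F$, of level $h'$, whose sides $\by'^{\pm}$ are followed by $\hf\xi^\pm$ up to position $p+T+L$.

By Lemma \ref{lem:conserve}(i), $\hf U^\pm$ is a union of pieces of rank $p+T+L$. All their words begin with $\by'^\pm|_{p+T-L}$, and at least one of them equals $\by'^\pm|_{p+T+L}$. In particular $U^+$ determines $(w',j')$. Let ${\mathcal V}(U^+)$ be the set of pieces in $\hf U^+$ with word $\by'^+|_{p+T+L}$.

Take a homomorphism $\lambda$ showing that $a$ is a vertex; after a small perturbation it is injective. The \emph{leading term} of a non-zero element of $\SR$ is its term $c_gg^q$ with least $\lambda(g)$. This notion is multiplicative, so it extends to quotients. Since $a$ occurs only in row $0$, the leading terms of $P$, $\nu(U^+)$ and $\nu(\hf U^+)$ are
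$$
a^q,\qquad \omega(U^+)\Big(\frac{a(w)a_{j+1}}{a^{h}}\Big)^q,\qquad \sum_{V\in{\mathcal V}(U^+)}\omega(V)\Big(\frac{a(w')a'_{j'+1}}{a^{h'}}\Big)^q .
$$
From $\nu(\hf U^+)=R\,\nu(U^+)$ we get
\begin{equation}\label{eq:upper}
\sum_{V\in{\mathcal V}(U^+)}\omega(V)=\rho\,\omega(U^+),\qquad a(w')a'_{j'+1}=\theta\,a^{e+h'-h}a(w)a_{j+1}.
\end{equation}
Repeat this with the vertex $b$ and the piece $U^-$, comparing the monomials only. We get $a(w')a'_{j'}=\theta\,b^{e+h'-h}a(w)a_j$. Therefore
\begin{equation}\label{eq:ratio}
\frac{a'_{j'+1}}{a'_{j'}}=\frac{a_{j+1}}{a_j}\Big(\frac ab\Big)^{e+h'-h}.
\end{equation}
In particular $|e|$ is bounded independently of $T$.

\medskip
\textit{Step 3. A weighted count.}
Let $g$ be the quotient of the upper by the lower fiber at some junction of $E$ or $F$. Let ${\mathcal J}$ be the set of junctions of $E$ with $a_{j+1}/a_j=g(a/b)^{e_j}$ for an integer $e_j$. Define ${\mathcal J}'$ and $e'_{j'}$ likewise. If $j\in{\mathcal J}$, the \emph{reduced level} of a seam $(w,j)$ of level $h$ is $h-e_j$, and similarly in $F$. In the situation of Step 2, \eqref{eq:ratio} shows that $j\in{\mathcal J}$ if and only if $j'\in{\mathcal J}'$. In that case
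\begin{equation}\label{eq:reduced}
h'-e'_{j'}=h-e_j-e .
\end{equation}

Put $t=p+T/2$. Let ${\mathcal U}$ be the set of upper pieces of seams with $j\in{\mathcal J}$ and reduced level $t$. Let ${\mathcal V}$ be the set of pieces of rank $p+T+L$ in $\hf W$ whose word is a prefix of the upper side of a seam with $j'\in{\mathcal J}'$ and reduced level $t-e$. All these seams have level $t+O(1)$.

We claim that ${\mathcal V}$ is the disjoint union of the sets ${\mathcal V}(U^+)$, $U^+\in{\mathcal U}$. These sets are disjoint, and they lie in ${\mathcal V}$ by \eqref{eq:reduced}. Conversely, let $V\in{\mathcal V}$. Its preimage lies in one piece $U\subset W$ of rank $p+T$. Take a point of $V$ on the upper side of its seam, and a point facing it given by (F3). Lemma \ref{lem:seam} for $f^{-1}$ shows that $U$ is an upper piece of a seam of level $t+O(1)$. The seam which Step 2 assigns to $U$ is that of $V$, so $V\in{\mathcal V}(U)$. Finally $U\in{\mathcal U}$ by \eqref{eq:reduced}. The claim is proved.

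Give $U^+\in{\mathcal U}$ and $V\in{\mathcal V}$ the weights
$$
\omega(U^+)\big(a(w)a_{j+1}a^{-e_j}\big)^qP^{-t},\qquad \omega(V)\big(a(w')a'_{j'+1}a^{-e'_{j'}}\big)^qP^{-(t-e)} .
$$
By \eqref{eq:upper} and \eqref{eq:reduced}, the total weight of ${\mathcal V}(U^+)$ is $R$ times the weight of $U^+$. So the total weight of ${\mathcal V}$ is $R$ times that of ${\mathcal U}$.

Let $v$ be the word of $W$. For a fixed seam, the widths of its upper pieces add up to $\omega(W)$. For a fixed $j$, the word $w$ runs over all extensions of $v$ of length $t+e_j-1$, and $\sum_w a(w)^q=a(v)^qP^{t+e_j-1-p}$. Thus the total weight of ${\mathcal U}$ is
$$
\nu(W)P^{-1}\sum_{j\in{\mathcal J}}a_{j+1}^q(P/a^q)^{e_j}.
$$
The same computation applies in each of the pieces of rank $p+L$ which make up $\hf W$. Since $\nu(\hf W)=R\,\nu(W)$, we conclude that
\begin{equation}\label{eq:identity}
\sum_{j\in{\mathcal J}}a_{j+1}^q(P/a^q)^{e_j}=\sum_{j'\in{\mathcal J}'}(a'_{j'+1})^q(P/a^q)^{e'_{j'}}.
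\end{equation}

\medskip
\textit{Step 4. Conclusion.}
For $k\in\Z$ let
$$Q_k=\sum_{j\in{\mathcal J},\,e_j=k}a_{j+1}^q-\sum_{j'\in{\mathcal J}',\,e'_{j'}=k}(a'_{j'+1})^q.$$
Suppose that some $Q_k$ is non-zero, and take the least such $k$. By \eqref{eq:identity}, $Q_k=PH$ with $H\in\SR$. The Newton polytope of $Q_k$ lies in that of $P$, and it is the Minkowski sum of those of $P$ and $H$. Hence $H$ is a constant. But $P$ contains the term $a^q$ and $Q_k$ does not, because row $0$ is never the upper row of a junction. So $H=0$, a contradiction.

Thus, for each value of the quotient $a_{j+1}/a_j$, the two carpets have the same multiset of upper fibers $a_{j+1}$. This proves the first assertion. If the non-zero fibers are distinct, the adjacent pairs specify which fiber follows which, and so they determine the blocks.
\end{proof}

\begin{remark}\label{rem:labels}
Suppose that in Step 2 the junction $j$ is always closed exactly when $j'$ is. Then Steps 3 and 4 apply unchanged when ${\mathcal J}$ and ${\mathcal J}'$ are restricted to closed junctions, or to open junctions.
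\end{remark}

\section{\textbf{Lemmas}}\label{sec:lemmas}

In this section the carpets have no full row. A map between sets of sequences has \emph{distortion} at most $L$ if it changes the lengths of common prefixes by at most $L$. We shall use the following standard fact.

\begin{itemize}
\item[(F4)] For $k\geq1$ and $N\geq2$ there is a bijection of bounded distortion from $\{1,\dots,k\}\times\{1,\dots,N\}^\infty$ to $\{1,\dots,N\}^\infty$.
\end{itemize}
For $k=2$, send $(2,\alpha)$ to $2\alpha$, send $(1,1^i2\alpha)$ to $1^{i+1}2\alpha$ for $i\geq0$, and send every other $(1,\alpha)$ to $\alpha$. The general case follows by induction.

\subsection{Labels}
The first lemma removes horizontal contacts by cutting along gaps and regrouping. Related regroupings appear in \cite{XX,YZ}.

\begin{lemma}\label{lem:label}
For each $\by\in\SE^\infty$ there is a bijection $x\mapsto\alpha$ from $E_\by$ to $\prod_{k\geq1}\{1,\dots,a_{y_k}\}$ such that the following hold.

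\emph{(i)} Let $x\in E_\by$ and $\tilde x\in E_{\tilde\by}$ have labels $\alpha$ and $\tilde\alpha$. Put $k=|\alpha\wedge\tilde\alpha|$ and $p=|\by\wedge\tilde\by|$. Then $|x-\tilde x|\lesssim n^{-\min\{k,p\}}$, and $|x-\tilde x|\geq n^{-k-2}$ if $k\leq p-2$.

\emph{(ii)} Given $w\in\SE^{k}$, $k\geq1$, and labels $\alpha_1,\dots,\alpha_{k-1}$, there is a union $S$ of clusters of $X(w)$, of bounded diameter, such that for every $\by$ the points of $E_{w\by}$ with these first labels form the set $n^{-k}(S+E_\by)$.
\end{lemma}

\begin{proof}
For $j\in\SE$ fix $g_j\in\{0,\dots,n-1\}\setminus\SD_j$. Let $X_k=X(\by|_k)$ and $X_0=\{0\}$. For $u\in X_k$ let $u^*$ be the cyclic successor of $u$ in its cluster. We make the sets $X_k$ the levels of a tree. The parent of $nu+i\in X_{k+1}$, where $i\in\SD_{y_{k+1}}$, is $u$ if $i<g_{y_{k+1}}$, and is $u^*$ if $i>g_{y_{k+1}}$.

Every vertex of level $k$ has exactly $a_{y_{k+1}}$ children, which we label in increasing order. Consecutive integers in $X_{k+1}$ have the same parent: either they come from the same $u$ and lie on the same side of the missing digit, or they are $nu+n-1$ and $n(u+1)$, and both have parent $u+1$. So each cluster has a single parent.

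For $x\in E_\by$ let $v_k(x)$ be the parent of the cluster $S\subset X_{k+1}$ with $x\in n^{-k-1}(S+[0,1])$. This vertex belongs to the cluster of $X_k$ whose interval contains $x$. Hence $(v_k(x))_{k\geq0}$ is a path in the tree, and $|x-n^{-k}v_k(x)|\lesssim n^{-k}$ by (F1). If $v_k(x)\neq v_k(\tilde x)$, the two points belong to different clusters of level $k+1$, so $|x-\tilde x|\geq n^{-k-1}$. Every vertex is visited by some $x$, so by compactness every path occurs. Let $\alpha$ be the sequence of labels along the path of $x$.

The tree up to level $k+1$ and the rule defining $v_k$ depend only on $\by|_{k+1}$. This gives (i). In (ii), $S$ is the set of children of the vertex with the given labels.
\end{proof}

By (i), in terms of labels we have
\begin{equation}\label{eq:symbolic}
\hd\asymp\max\big\{n^{-|\alpha\wedge\tilde\alpha|},\ m^{-|\by\wedge\tilde\by|}\big\}.
\end{equation}
The construction can also be started from any non-empty finite set $X_0=S\subset\Z$, with the digit set $I$ at all levels. Together with (F4) it shows that, if $\#I\geq2$,
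\begin{equation}\label{eq:cantor}
S+C_I\ \sim\ \big(I^\infty,\ n^{-|\alpha\wedge\tilde\alpha|}\big).
\end{equation}

\subsection{An extension lemma}
Let $\Omega=\prod_{i\geq1}\{1,\dots,c_i\}$, where $1\leq c_i\leq n$, with the uniform product measure. Let $\epsilon(d)\to0$ as $d\to\infty$. A closed set $\Gamma\subset\Omega$ is \emph{$\epsilon$-thin} if, in every cylinder of any depth $k$, it meets a proportion at most $\epsilon(d)$ of the cylinders of depth $k+d$.

\begin{lemma}\label{lem:extend}
Let $\psi:\Gamma\to\Gamma'$ be a bijection of distortion at most $L$ between non-empty $\epsilon$-thin sets. Then $\psi$ extends to a measure preserving bijection of $\Omega$ whose distortion is bounded in terms of $L$, $n$ and $\epsilon$.
\end{lemma}

\begin{proof}
Choose $M\geq 1$ with $\epsilon(M)\leq n^{-2L}$. A \emph{part of stage $k$} is a non-empty intersection $Y$ of $\Gamma$ with a cylinder of depth $kM$. Let $O(Y)$ and $O'(Y)$ be the unions of the cylinders of depth $kM+L$ which meet $Y$ and $\psi(Y)$ respectively. Each of these sets lies in one cylinder of depth $\max\{kM-L,0\}$, so it consists of at most $n^{2L}$ cylinders. For distinct parts of one stage the sets $O(Y)$ are disjoint, and so are the sets $O'(Y)$.

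By the choice of $M$, the cylinders of depth $(k+1)M+L$ which meet $Y$ have total measure at most that of one cylinder of depth $kM+L$. Add further cylinders of depth $(k+1)M+L$ from $O(Y)$ until equality holds, and call the union $N(Y)$. Define $N'(Y)\supset\psi(Y)$ inside $O'(Y)$ in the same way.

If $Y_1\subset Y$ is a part of stage $k+1$, then $N(Y_1)\subset O(Y_1)\subset N(Y)$, and likewise for $N'$. The sets
$$
N(Y)\setminus\bigcup_{Y_1}N(Y_1)\quad\text{and}\quad N'(Y)\setminus\bigcup_{Y_1}N'(Y_1)
$$
have equal measure, so they consist of equally many cylinders of depth $(k+2)M+L$. Match these cylinders, and map each onto its partner by replacing the prefix. Do the same for $\Omega\setminus N(\Gamma)$ and $\Omega\setminus N'(\Gamma)$, where $\Gamma$ is the part of stage $0$. Together with $\psi$ this defines a bijection of $\Omega$. It preserves measure, since $\Gamma$ and $\Gamma'$ are null sets.

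Given two distinct points, let $k$ be the last stage at which they lie in a common $N(Y)$, with $k=-1$ if there is none. If they lie in the same matched cylinder, the length of their common prefix is preserved. Otherwise this length is between $kM-L$ and $(k+2)M+L$, both for the points and for their images.
\end{proof}

\subsection{Cells}
Fix a seam $(w,j)$ of level $h$. Prescribing the labels in the positions before $h-1$ selects a subset of $E_{\by^+}$ and a subset of $E_{\by^-}$. We call this pair a \emph{cell}. By Lemma \ref{lem:label}(ii), after magnification by $n^h$ it has the form
$$
A^+=nS+\SD_{j+1}+\Eb,\qquad A^-=nS+\SD_j+\Et .
$$
(If $h=1$, then $S=\{0\}$, and we add a position $0$ with a single label.) Up to translation there are only finitely many such pairs. By Lemma \ref{lem:label}(i), the labels in the positions from $h-1$ on identify $A^\pm$ with product spaces $\Omega^\pm$. These identifications are uniformly bi-Lipschitz for the metric $n^{-|\alpha\wedge\tilde\alpha|}$ on $\Omega^\pm$.

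\begin{lemma}\label{lem:cell}
Let $E$ and $F$ be tame with the same signature. Let $(A^+,A^-)$ and $(A'^+,A'^-)$ be cells of $E$ and $F$ with the same spaces $\Omega^\pm$, whose junctions are both open or both closed. Then there are measure preserving bijections $\varphi^\pm$ of $\Omega^\pm$, of uniformly bounded distortion, which as maps $A^\pm\to A'^\pm$ satisfy
\begin{equation}\label{eq:cell}
|\varphi^+(x^+)-\varphi^-(x^-)|\asymp|x^+-x^-|\qquad\text{for all }x^\pm\in A^\pm .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma=A^+\cap A^-$ and $\Gamma'=A'^+\cap A'^-$. All constants are uniform because there are finitely many shapes of cells. If the junctions are open, then $\Gamma$ and $\Gamma'$ are empty, both sides of \eqref{eq:cell} are comparable to $1$, and we take the identity maps. Now assume that they are closed, so that (C1)--(C3) hold.

\medskip
\textit{Step 1. There is a bi-Lipschitz map $\psi:\Gamma\to\Gamma'$.}
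By (C2) and Lemma \ref{lem:contact}, $\Gamma$ consists of a set $\Gamma_0=S_0+C_I$, with $S_0\subset\Z$ finite and non-empty, and of isolated points. The same holds for $\Gamma'$. By \eqref{eq:cantor} there is a bi-Lipschitz map $\psi:\Gamma_0\to\Gamma_0'$. The set $\Gamma$ is a magnified open subset of a contact set. So if $\Gamma_E$ and $\Gamma_F$ have no isolated points, then $\Gamma=\Gamma_0$ and $\Gamma'=\Gamma'_0$ by (C3), and we are done.

Otherwise the set $Z$ of Lemma \ref{lem:contact} is non-empty for both carpets. The isolated points of $\Gamma$ are the points of $S_0+\tau_u(Z)$, to which we give the \emph{order} $k(z)=|u|$, and finitely many integers, to which we give order $0$. Points of $\Gamma_0$ have order $\infty$. Let $\bar z$ be a point of $\Gamma_0$ nearest to $z$. By Lemma \ref{lem:contact}(ii), the distances from an isolated point $z$ to $\Gamma_0$ and to $\Gamma\setminus\{z\}$ are both comparable to $n^{-k(z)}$. Hence for distinct $z_1,z_2\in\Gamma$,
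\begin{equation}\label{eq:isolated}
|z_1-z_2|\asymp n^{-k(z_1)}+n^{-k(z_2)}+|\bar z_1-\bar z_2| .
\end{equation}

We match the isolated points by a marriage argument, as in Whyte \cite{W}. Fix $d\geq1$. For $z\in\Gamma$ of finite order $k$, at least $(\#I)^d$ points of $\Gamma'$ of order $k+d$ lie within $n^{-k}$ of $\psi(\bar z)$. Each of them arises in this way from at most $C$ points $z$, where $C$ does not depend on $d$. If $(\#I)^d\geq C$, Hall's theorem yields an injection $z\mapsto z'$ of isolated points with
$$
k(z')=k(z)+O(1),\qquad |\bar z'-\psi(\bar z)|\lesssim n^{-k(z)} .
$$
By symmetry there is an injection in the other direction whose pairs satisfy the same estimates. The Schr\"oder--Bernstein construction gives a bijection made of pairs from these two injections. By \eqref{eq:isolated} it extends $\psi$ to a bi-Lipschitz map $\Gamma\to\Gamma'$.

\medskip
\textit{Step 2. Extension.}
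The part of $\Gamma$ in an interval of length $O(n^{-k})$ can be covered by $O((\#I)^d)$ intervals of length $n^{-k-d}$. Indeed, this holds for $\Gamma_0$ together with the points of order at least $k+d$. The interval contains $O((\#I)^i)$ points of order $k+i$, and $O(1)$ points of order less than $k$. On the other hand, a cylinder of depth $k$ in $\Omega^\pm$ contains at least $\min\{a_0,a_{m-1}\}^{d-2}$ cylinders of depth $k+d$. By (C1), $\Gamma$ and $\Gamma'$ are thin in $\Omega^+$ and in $\Omega^-$, with a fixed function $\epsilon$. Lemma \ref{lem:extend} extends $\psi$ to maps $\varphi^+$ and $\varphi^-$.

\medskip
\textit{Step 3. Proof of \eqref{eq:cell}.}
There is $c>0$ such that, for every integer $i$, the sets $\Eb$ and $i+\Et$ either meet or are at least $c$ apart. For each $k\geq0$, the sets $n^kA^+$ and $n^kA^-$ are unions of integer translates of $\Eb$ and $\Et$ respectively. So if $|x^+-x^-|<cn^{-k}$, then $\Gamma$ has a point within $n^{-k}$ of $x^+$. As the cell is bounded and $\Gamma\neq\emptyset$, there is in all cases $z\in\Gamma$ with $|x^\pm-z|\lesssim|x^+-x^-|$. Then
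$$
|\varphi^+(x^+)-\varphi^-(x^-)|\leq|\varphi^+(x^+)-\psi(z)|+|\psi(z)-\varphi^-(x^-)|\lesssim|x^+-x^-| .
$$
The reverse inequality follows by symmetry.
\end{proof}

We also need finite versions of these maps. Let $\varphi$ be a measure preserving bijection of $\Omega$, and write $[v]$ for the cylinder of a word $v$. All cylinders of depth $d$ have equal measure. So by Hall's theorem there is a permutation $\varphi_d$ of the words of length $d$ such that
\begin{equation}\label{eq:finite}
\varphi([v])\cap[\varphi_d(v)]\neq\emptyset\qquad\text{for all }v .
\end{equation}
The same relation then holds between $\varphi^{-1}$ and $\varphi_d^{-1}$.

\section{\textbf{Proof of Theorem \ref{thm:sufficient}}}\label{sec:sufficient}

Let $E,F\in\SN(n,m)$ be tame with the same signature. Pair the junctions of $E$ with those of $F$ so that partners have the same adjacent pair and are both open or both closed. We construct a map $\Phi:\hE\to\hF$ to which Lemma \ref{lem:glue} applies, first on rows and then on labels.

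\subsection{The map on rows}
Identify $\SE'$ with $\SE$ by a bijection which preserves fibers and fixes $0$ and $m-1$. The junctions of each carpet now form a \emph{pattern}, that is, a set of pairs (lower letter, upper letter) in $\SE$. The \emph{bottom letters} of a pattern are $0$ and the letters joined to it by a chain of junctions. The \emph{top letters} are defined in the same way from $m-1$. No letter is of both kinds, because there is a vacant row.

Suppose that one of the two patterns is assigned to each position $k\geq1$, and define the seams of level $h$ using the pattern at position $h$. Call position $k$ of a sequence $\by$
\begin{itemize}
\item \emph{low} if $y_k=0$ and $y_{k+1}$ is a bottom letter of the pattern at $k+1$;
\item \emph{high} if $y_k=m-1$ and $y_{k+1}$ is a top letter of the pattern at $k+1$;
\item \emph{neutral} otherwise.
\end{itemize}
The two sides $\by^\pm$ of a seam of level $h$ have the following property.
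\begin{itemize}
\item[($*$)] Each position $k<h$ has the same status in $\by^+$ and $\by^-$. Position $h$ is neutral in both. All later positions are low in $\by^+$ and high in $\by^-$.
\end{itemize}
For $k=h-1$ this holds because $y_h^+$ and $y_h^-$ are joined by a junction. Position $h$ of $\by^+$ is not low since $y_h^+\neq0$, and it is not high since $0$ is not a top letter. The argument for $\by^-$ is symmetric, and the other positions are clear.

Choose fiber-preserving permutations $\beta^+$ and $\beta^-$ of $\SE$ as follows. The permutation $\beta^+$ fixes $0$ and sends the upper letter of each junction of $E$ to the upper letter of its partner. The permutation $\beta^-$ fixes $m-1$ and does the same for lower letters.

Start with the pattern of $E$ at all positions, and make three passes $i=0,1,2$. In pass $i$, simultaneously for all $k\equiv i\pmod 3$, replace $y_k$ by $\beta^+(y_k)$ if position $k+1$ is low, and by $\beta^-(y_k)$ if it is high. Then assign the pattern of $F$ to these positions $k$.

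The status of position $k+1$ is not changed by the pass. So the pass is a bijection of bounded distortion, and its inverse has the same form. By ($*$), it carries the sides of each old seam to the sides of a new seam of the same level $h$. The junction is replaced by its partner if $h\equiv i\pmod3$, and is unchanged otherwise. The inverse likewise carries new seams to old ones.

The composition of the passes is a bijection $\Theta:\SE^\infty\to(\SE')^\infty$ of bounded distortion which preserves the fiber at each position. It maps the seams of $E$ bijectively to those of $F$, preserving levels and sides and replacing each junction by its partner.

\subsection{The map on labels}
For every seam of $E$, every cell of it, and every cell of the corresponding seam of $F$, fix maps $\varphi^\pm$ as in Lemma \ref{lem:cell} and permutations $\varphi^\pm_d$ as in \eqref{eq:finite}.

Let a point of $\hE$ have rows $\by$ and labels $\alpha$. Its image under $\Phi$ will have rows $\by'=\Theta\by$ and labels $\alpha'$. A \emph{run} of $\by'$ is a maximal non-empty interval $(h,l]$ of positions which are all low or all high for the pattern of $F$; we allow $l=\infty$. The run is \emph{active} if $h\geq1$ and $\by'|_{h+1}$ is a prefix of a side of a seam of level $h$. This side is the upper one for a low run, and the lower one for a high run. The \emph{window} of an active run is the interval $[h-1,l-1]$. The position following a finite run is neutral, so distinct windows are disjoint.

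Outside the windows put $\alpha'_k=\alpha_k$. Treat the windows from left to right. When we reach $[h-1,l-1]$, the labels $\alpha'_k$ with $k<h-1$ are known. They select a cell of the seam of $F$ belonging to the run. The labels $\alpha_k$ with $k<h-1$ select a cell of the corresponding seam of $E$. Let $\varphi$ be the map $\varphi^+$ of this pair of cells if the run is low, and $\varphi^-$ if it is high. Transform the labels in the window by $\varphi_{l-h+1}$ if $l<\infty$, and by $\varphi$ if $l=\infty$.

This defines a bijection $\Phi$, whose inverse is computed from left to right in the same way.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sufficient}}]
We first show that for any two points
\begin{equation}\label{eq:prefix}
|\alpha'\wedge\tilde\alpha'|\geq\min\{|\alpha\wedge\tilde\alpha|,\ |\by\wedge\tilde\by|\}-O(1).
\end{equation}
Suppose that $\alpha,\tilde\alpha$ agree up to position $p$, and $\by',\tilde\by'$ agree up to position $p+1$. The runs with $l<p$ are the same for both points and are treated identically. Runs with $h\geq p$ affect only positions from $p-1$ on. An active run with $h<p\leq l$ occurs for both points, possibly with different ends, and uses the same $\varphi$. By \eqref{eq:finite}, the two outputs in its windows are prefixes of the $\varphi$-images of two sequences which agree up to position $p-1$. So they agree up to position $p-O(1)$. This proves \eqref{eq:prefix}. The same estimate holds for $\Phi^{-1}$, so $\Phi$ is bi-Lipschitz by \eqref{eq:symbolic}.

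Now let $\xi^\pm$, with labels $\alpha^\pm$, face each other across a seam of level $h$. Their images face each other across the corresponding seam of $F$. By ($*$), the two sides of that seam have the same finite runs, whose windows end before position $h-1$. Each side has one further run $(h,\infty)$, which is active. Hence $\Phi$ transforms the labels before position $h-1$ by one and the same permutation on both sides, and the remaining labels by $\varphi^+$ and $\varphi^-$.

If $\xi^\pm$ belong to the same cell, then \eqref{eq:cell} gives
$$|\pi\Phi\xi^+-\pi\Phi\xi^-|\asymp|\pi\xi^+-\pi\xi^-|.$$
If they belong to different cells, so do their images. Then $k=|\alpha^+\wedge\alpha^-|\leq h-3$, and both distances are comparable to $n^{-k}$, by Lemma \ref{lem:label}(i) and \eqref{eq:prefix} for $\Phi^{\pm1}$. Every pair of facing points in $\hF$ is the image of such a pair. So $E\sim F$ by Lemma \ref{lem:glue}.
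\end{proof}

\section{\textbf{Remarks on admissibility}}\label{sec:remarks}

\begin{example}\label{ex:tensor}
Let $m=6$ and $n=16$. Let $E$ and $F$ satisfy the VSC, which can be arranged by taking disjoint top and bottom rows without corner digits. Suppose that their fiber sequences are
$$
(12,4,0,0,6,2)\ \text{ and }\ (12,0,6,4,0,2),
$$
or else
$$
(4,4,0,0,2,2)\ \text{ and }\ (4,0,2,4,0,2).
$$
In the first case only (A1) fails, since $P=(4^q+2^q)(3^q+1)$. In the second case only (A3) fails. In both cases the adjacent pairs differ, and yet $E\sim F$.

To see this, write $a_{2u+v}=a'_{3v+u}=2A_uB_v$, where $(A_0,A_1,A_2)=(2,0,1)$ and $(B_0,B_1)$ is $(3,1)$ or $(1,1)$. A row together with a label is then a triple $(U,V,\gamma)$. Here $U$ consists of $u$ and a number in $\{1,\dots,A_u\}$, $V$ consists of $v$ and a number in $\{1,\dots,B_v\}$, and $\gamma$ is a binary digit. So a point of $\hF$ is a sequence $V_1U_1V_2U_2\cdots$ together with a binary sequence. A point of $\hE$ is a sequence $U_1V_1U_2V_2\cdots$ together with a binary sequence.

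Delete $V_1$ from a point of $\hF$ and absorb it into the binary sequence by (F4). By \eqref{eq:symbolic} this is a bi-Lipschitz map $\hF\to\hE$. For $h\geq2$ it sends the seams of level $h$ bijectively to the seams of level $h-1$. Under the VSC, points facing each other across a seam of level $h$ have projections at distance $\asymp n^{-\min\{h,|\alpha^+\wedge\alpha^-|\}}$, by Lemma \ref{lem:label}(i) and the finiteness of the shapes of cells. Our map changes this quantity by a bounded factor. For the seam of level $1$ in $F$ it is bounded below. So Lemma \ref{lem:glue} applies.
\end{example}

\begin{remark}
Part of Theorem \ref{thm:adjacent} holds for all carpets of non-doubling type. Remove from each quotient $a_{j+1}/a_j$ the powers of the primes dividing $a_0a_{m-1}$. \emph{The set of rational numbers so obtained is a Lipschitz invariant.}

Indeed, the construction of $(w',j')$ in Step 2 of Section \ref{sec:adjacent} does not use admissibility. Let $\lambda$ be the valuation at a prime not dividing $a_0a_{m-1}$. Assigning to a non-zero element of $\SR$ the least value of $\lambda$ on its monomials defines a valuation, which vanishes at $P$. Applying it to $R_{U^+}=R_{U^-}$ gives $\lambda(a'_{j'+1}/a'_{j'})=\lambda(a_{j+1}/a_j)$, with the same $j'$ for all such primes.
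\end{remark}

\section{\textbf{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:generic}}}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $F$ is tame and has the signature of $E$, then $F\in\SN(n,m)$, and $E\sim F$ by Theorem \ref{thm:sufficient}.

Conversely, let $f:E\to F$ be bi-Lipschitz. By Theorem \ref{thm:RXZ}, we may assume that item (1) of the signature agrees. We view contact sets as subsets of the carpets, and make three observations.

(a) Let $z$ lie in a contact set of large level $h$. Then $f$ maps the part of this set within distance $n^{-(h-1)}$ of $z$ into a single contact set of $F$, of level $h+O(1)$. Indeed, by Lemma \ref{lem:seam}, $\hf$ sends the lifts of these points on the upper side to upper sides of seams of level at most $h+L$. The images are $O(n^{-h})$ apart in $\hd$, so the seams coincide. The same holds for $f^{-1}$. In particular, $z$ is isolated in its contact set if and only if $f(z)$ is isolated in its own.

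(b) If $\Gamma(w,j)$ is non-empty, or has an isolated point, then the same is true of $\Gamma(vw,j)$ for every word $v$. This is because $n^{|v|}\Gamma(vw,j)$ is the union of $X(v)+\Gamma(w,j)$ and a set of integers. If the isolated point is $0$ or $1$, use the leftmost or the rightmost copy.

(c) By Lemma \ref{lem:contact}, a contact set $\Gamma(w,j)$ of level $h$ is finite if $\SD_j\cap\SD_{j+1}=\emptyset$. Otherwise it consists of finitely many similar copies of $\Gamma_E$ and finitely many further points. In that case every interval $n^{-(h-1)}[u,u+1]$ with $u\in X(w)$ contains such a copy.

If $E$ satisfies the VSC, then so does $F$ by (a) and (b), and Theorem \ref{thm:adjacent} finishes the proof. So assume that $E$ has a closed junction, and hence satisfies (C1)--(C3). By (a) and (b), $F$ has a closed junction too.

Let $j'$ be any closed junction of $F$, and take a non-empty contact set $\Gamma(w',j')$ of large level. Apply (a) and (c) at the preimage of one of its points. We see that $f$ maps a copy of $\Gamma_E$ into $\Gamma(w',j')$. So this set is infinite, which proves (C2) for $F$. Comparing Hausdorff dimensions by Lemma \ref{lem:contact}(ii), we also get $\#I'\geq\#I$. If $\Gamma_E$ has an isolated point, then $\Gamma(w',j')$ has infinitely many, so $\Gamma_F$ has one.

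The same argument now applies to $f^{-1}$. Thus $\#I=\#I'$, condition (C1) holds for $F$, and item (3) of the signature agrees. If $\Gamma_F$ has no isolated point, then neither has $\Gamma_E$, nor any contact set of $E$. By (a) and (b), no contact set of $F$ has one. So (C3) holds, and $F$ is tame.

It remains to check the hypothesis of Remark \ref{rem:labels}. We use the notation of Step 2 in Section \ref{sec:adjacent}. If $j$ is closed, then by (c) we may choose $\xi^\pm\in U^\pm$ with $\pi\xi^+=\pi\xi^-$, and $j'$ is closed by Lemma \ref{lem:seam}. If $j'$ is closed, then by (c) a piece in ${\mathcal V}(U^+)$ contains the upper lift of a point of $\Gamma(w',j')$. By Lemma \ref{lem:seam} for $f^{-1}$, its preimage is the upper lift of a contact point of a seam of level at most $h+2L$. The preimage lies in $U^+$, so this seam is $(w,j)$, and $j$ is closed. Hence item (2) agrees as well.
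\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:generic}}]
Let ${\mathcal G}_n$ consist of the carpets in $\SN(n,m)$ such that
\begin{itemize}
\item[(1)] each non-zero $a_j$ has a prime factor dividing no other non-zero fiber;
\item[(2)] (C1) holds, and $\SD_j\cap\SD_{j+1}\neq\emptyset$ for every junction $j$;
\item[(3)] some $i\in\SD_0\setminus\SD_{m-1}$ has $i+1\in\SD_{m-1}\setminus\SD_0$, and the same holds with the two rows exchanged.
\end{itemize}
By (1) the non-zero fibers are distinct and multiplicatively independent, so these carpets are admissible. By (2) all junctions are closed, and (C1) and (C2) hold.

If $\SD$ does not contain two opposite corners, then by Lemma \ref{lem:contact} neither $\Gamma_E$ nor any contact set has an isolated point. If $\SD$ contains $(n-1,0)$ and $(0,m-1)$, then with $i$ as in (3) the point $(i+1)/n$ lies in $\Gamma_E\setminus C_I$, so it is isolated. The other pair of corners is symmetric. Hence (C3) holds, and the signature amounts to the data (i)--(iii). The criterion follows from Theorem \ref{thm:main}.

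To estimate the proportion, fix any of the finitely many sets $\SE$ which occur in $\SN(n,m)$. Choose the sets $\SD_j$, $j\in\SE$, independently and uniformly among the subsets of $\{0,\dots,n-1\}$. With probability tending to $1$ they are non-empty and proper, and (2) and (3) hold.

For (1), fix $j$ and condition on the other rows being given non-empty sets. Let $Q\leq n^m$ be the product of their fibers, and let $\delta=1/(4m+4)$. By Rankin's bound, the number of positive integers up to $n$ all of whose prime factors divide $Q$ is at most
$$
n^\delta\prod_{\ell\mid Q,\ \ell\text{ prime}}(1-\ell^{-\delta})^{-1}\leq C_\delta\,(nQ)^\delta\leq C_\delta\,n^{1/4}.
$$
The binomial variable $a_j$ takes each value with probability $O(n^{-1/2})$. So (1) fails with probability $O(n^{-1/4})$. The corollary is proved.
\end{proof}

\end{document}
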